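\documentclass{amsart}
\usepackage{amssymb,amsfonts,mathtools,microtype}

\newcounter{main}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mthm}[main]{Theorem}
\newtheorem{mcor}[main]{Corollary}
\renewcommand{\themain}{\Alph{main}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\TC}{TC}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
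\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fN}{\mathfrak{N}}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\begin{document}
\title{Positivity of Intersection Multiplicity over Singular Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove decency, vanishing and positivity of intersection multiplicity, for a module of finite projective dimension against an arbitrary module, over power series rings and essentially smooth algebras whose base is any local ring of depth at most two. We then prove the same statements over every excellent equidimensional local ring $A$, provided that the second module is supported where $A$ has maximal multiplicity. In that case a proper intersection has multiplicity at least $e(M)e(N)/e(A)$, with equality exactly when it is transverse. Both numerical hypotheses are sharp.
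\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a Noetherian local ring. Call a pair $(M,N)$ of nonzero finitely generated $A$-modules \emph{admissible} if $M$ has finite projective dimension and $M\otimes_AN$ has finite length. Such a pair has an intersection multiplicity
\[ \chi^A(M,N)=\sum_{i\geq 0}(-1)^i\ell(\Tor_i^A(M,N)), \]
and one would like this number to behave as it does on a smooth variety.

\begin{defn}[Serre's Conditions]
An admissible pair satisfies Serre's Conditions if
\begin{itemize}
\item[(a)] $\dim M+\dim N\leq\dim A$;
\item[(b)] $\chi^A(M,N)\geq 0$;
\item[(c)] $\chi^A(M,N)=0$ when $\dim M+\dim N<\dim A$;
\item[(d)] $\chi^A(M,N)>0$ when $\dim M+\dim N=\dim A$.
\end{itemize}
\end{defn}

For regular $A$ all four are now theorems. Decency (a) is due to Serre \cite{Serre}, non-negativity (b) to Gabber \cite{Berthelot}, and vanishing (c) to Roberts \cite{Rob85} and Gillet--Soul\'e \cite{GS}. Serre proved positivity (d) for power series over a field or a discrete valuation ring, and Skalit \cite[Theorem A]{Skalit} for power series over a complete regular base of dimension two. The general regular case was settled in 2026 by OpenAI \cite{OAI}, and further proofs were given by Ma \cite{MaPos} and Lau \cite{Lau}.

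For singular $A$, Peskine and Szpiro \cite{PS74} established the conditions for graded modules, and Foxby \cite{Foxby} treated $\dim N\leq 1$. In general they fail. Dutta, Hochster and McLaughlin \cite{DHM} disproved (b)--(d), Ma \cite{MaPS} recently disproved (a), and KC \cite{KC} gave counterexamples in which $N$ also has finite projective dimension. On the other hand, Christensen and Nasseh \cite{CN} have shown that (a) holds when $\depth A\leq 2$. We prove all four conditions in two singular settings, in every dimension and every characteristic.

\subsection*{The Main Theorem}
Our first result removes the regularity hypothesis from Skalit's theorem.

\begin{mthm}
Let $R$ be any Noetherian local ring, and let $(M,N)$ be an admissible pair over $A=R[[X_1,\dots,X_m]]$. Suppose that $\depth R\leq 2$, or that $M$ has flat dimension at most two over $R$. Then $(M,N)$ satisfies Serre's Conditions.
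\end{mthm}

The base may be reducible or non-reduced, and its dimension is unrestricted. Condition (a) for $m=0$ and $\depth R\leq2$ is the theorem of Christensen and Nasseh.

Like Skalit, we use reduction to the diagonal to write $\chi^A(M,N)$ as a positive combination of intersection multiplicities at the generic points of $M\widehat\otimes_RN$. Skalit controls their signs with Gabber's theorem, which is unavailable over a singular base. Instead we project away variables until each local term involves a module of dimension at most one or a module of projective dimension at most two. This is done in Section \ref{proofA}, after the preliminaries of Section \ref{general}. As in \cite{Skalit}, the result passes to smooth morphisms.

\begin{mcor}
Let $f:X\to Y$ be a smooth morphism of locally Noetherian schemes, and let $x\in X$ satisfy $\depth\mco_{Y,f(x)}\leq 2$. Then every admissible pair over $\mco_{X,x}$ satisfies Serre's Conditions.
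\end{mcor}

\subsection*{Equimultiple Supports and Transversality}
Our second result needs no base at all, and it contains positivity for all regular local rings. Write $e(M)$ for the Hilbert--Samuel multiplicity of $M$, computed in dimension $\dim M$. Let the \emph{tangent cone} $\TC(M)\subset\Spec(\gr A)$ be the union of the components of $\Supp(\gr M)$ of dimension $\dim M$. We call $M$ and $N$ \emph{transverse} if their tangent cones meet only at the vertex.

\begin{mthm}
Let $A$ be an excellent equidimensional local ring. Let $(M,N)$ be an admissible pair such that $e(A_Q)=e(A)$ for every minimal prime $Q$ of $N$. Then $(M,N)$ satisfies Serre's Conditions. If $\dim M+\dim N=\dim A$, then
\[ \chi^A(M,N)\geq\frac{e(M)\,e(N)}{e(A)}, \]
with equality if and only if $M$ and $N$ are transverse.
\end{mthm}

For regular $A$ the hypothesis on $N$ is empty, and the last assertion becomes the statement conjectured in \cite[Conjecture 1.2]{Skalit}; see \cite{SkalitU} for its equicharacteristic case and for the inequality over unramified rings. Theorem C shows that what matters is not regularity but constancy of the multiplicity along $N$.

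When $A$ contains a field, Sather-Wagstaff \cite{SW1} proved (a) in this setting, for arbitrary $M$. There the completion of $A$ has, after a residue field extension, a Noether normalization of degree $e(A)$. In mixed characteristic one has only a projection onto a hypersurface in a regular ring of dimension $\dim A+1$, as in \cite{SW2}. We set this up in Section \ref{structure}. In the larger ring the intersection has the wrong dimension, so the positivity theorem for regular rings does not apply. In Section \ref{blowups} we bound from below a Segre number that makes sense in all dimensions. In Section \ref{proofC} we show that equimultiplicity forces this number to compute $\chi^A(M,N)$.

The use of an alteration with globally generated normal bundle is Gabber's idea \cite{Berthelot}. Alterations dominating the blowup appear in Kurano--Roberts \cite{KR}. The normal bundle sequences and the cone identity in Step 1 of Proposition \ref{segre} appear in Lau's proof \cite[\S\S2, 5]{Lau}. Our proofs do not use the theorem of \cite{OAI,MaPos,Lau}.

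\subsection*{Sharpness}
Let $S=k[[x,y,u,v]]/(xy-uv)$ and $Q=(x,u)$. By \cite{DHM} there is a module $M_0$ of finite length and finite projective dimension with $\chi^S(M_0,S/Q)=-1$. This violates (b) and (c). The one-dimensional module $M_1=S/(y-x,v-u)$ has $\chi^S(M_1,S/Q)=1$, so $(M_0\oplus M_1,S/Q)$ violates (d). Here $\depth S=3$ and $e(S_Q)=e(S)-1$. Thus neither ``two'' in Theorem A can be replaced by ``three'', and in Theorem C the multiplicity cannot be allowed to drop even by one.

\section{Generalities for Modules of Finite Projective Dimension}\label{general}
\setcounter{main}{0}

Rings are Noetherian and modules are finitely generated. Suppose that $A\to A'$ is flat and local with closed fibre of finite length $l$. Base change then preserves admissibility and dimensions, and multiplies $\chi$ by $l$. Serre's Conditions may therefore be checked over $A'$. Recall also that every extension of the residue field of a local ring $(R,\fm)$ is induced by a flat local map to a complete local ring with maximal ideal generated by $\fm$ \cite[$0_{\mathrm{III}}$.10.3.1]{EGA}.

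For a nonzero module $M$ over a local ring $\Lambda$, the grade is the least depth of $\Lambda_\fp$ for $\fp\in\Supp M$. It is at most $\pd M$ and at most $\dim\Lambda-\dim M$. It is unchanged by faithfully flat base change, and it cannot decrease under localization or passage to a direct summand.

\begin{prop}\label{classical}
Let $M\neq0$ have finite projective dimension over a local ring $\Lambda$.
\begin{itemize}
\item[(i)] \textup{(Auslander--Buchsbaum, see \cite[\S1.4]{BH})} The alternating sum of the Betti numbers of $M$ is non-negative. It is positive if and only if $\grade M=0$, and then $M_\fp$ is nonzero of grade zero for every prime $\fp$.
\item[(ii)] \textup{(\cite{MacRae,Foxby})} If $\grade M\geq1$, there is an element $f\in\Lambda$, the MacRae invariant, with $V(f)=\{\fp\in\Supp M:\grade M_\fp=1\}$. It satisfies $\chi^\Lambda(M,\Lambda/\fq)=\ell(\Lambda/(\fq,f))$ for each prime $\fq\notin\Supp M$ with $\dim\Lambda/\fq=1$.
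\item[(iii)] \textup{(Intersection Theorem \cite{PS73,Rob87})} For every module $N\neq0$ we have $\dim N\leq\pd M+\dim(M\otimes_\Lambda N)$.
\end{itemize}
\end{prop}

\begin{lem}\label{small}
Let $(M,N)$ be admissible over $\Lambda$, with $\dim N\leq1$ or $\pd M\leq2$. Then $\chi^\Lambda(M,N)\geq0$, and the inequality is strict if and only if $\dim N=\grade M$.
\end{lem}
\begin{proof}
For $\dim N=0$ this is Proposition \ref{classical}(i). If $\dim N\geq1$, then $\Supp M\neq\Spec\Lambda$. Hence $\grade M\geq1$, and $\chi^\Lambda(M,-)$ vanishes on modules of finite length. The case $\dim N=1$ now follows from (ii) and a prime filtration of $N$.

In the remaining case $\pd M\leq2$, and $\dim N=2$ by (iii). The MacRae invariant $f$ is a unit, since otherwise $V(f)\cap\Supp N$ would have positive dimension. So $\grade M=2$, and $\chi^\Lambda(M,-)$ vanishes on modules of dimension at most one supported in $\Supp N$. After completing $\Lambda$, we may therefore assume that $N$ is the normalization of a two-dimensional quotient domain. Then $N$ has depth two, so the acyclicity lemma \cite{PS73} gives $\Tor_i^\Lambda(M,N)=0$ for $i>0$. Thus $\chi^\Lambda(M,N)=\ell(M\otimes_\Lambda N)>0$.
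\end{proof}

\section{Proof of the Main Theorem}\label{proofA}

\subsection{Reduction to the Diagonal}
Let $(R,\fm,k)$ be a complete local ring, and let $(M,N)$ be admissible over $A=R[[X_1,\dots,X_m]]$. View $N$ as a module over a second copy $A'=R[[X_1',\dots,X_m']]$, with maximal ideal $\fn'$. Put
\[ C_j=A'[[X_1,\dots,X_j]],\qquad N_j=N\otimes_{A'}C_j,\qquad C=C_m,\qquad L=M\otimes_AC. \]
Then $\dim N_j=\dim N+j$. Let $\Delta$ be the sequence $X_1-X_1',\dots,X_m-X_m'$. Modulo $\Delta$, the module $L\otimes_CN_m$ becomes $M\otimes_AN$, so
\begin{equation}\label{dimle}
\dim(L\otimes_CN_m)\leq m.
\end{equation}
Let $\mathcal P$ be the set of primes $\fP\in\Supp(L\otimes_CN_m)$ with $\dim C/\fP=m$. These primes are minimal in the support, so $\chi_\fP=\chi^{C_\fP}(L_\fP,(N_m)_\fP)$ is defined. The following formula is used in \cite{Skalit} for regular $R$.

\begin{lem}\label{diagonal}
$\displaystyle\chi^A(M,N)=\sum_{\fP\in\mathcal P}\chi_\fP\,e_\Delta(C/\fP)$.
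\end{lem}
\begin{proof}
Let $F$ be a finite free resolution of $M$. The complex $F\otimes_AN_m$ has homology $\Tor^C_*(L,N_m)$. The sequence $\Delta$ is regular on $N_m$ with quotient $N$. Tensoring $F\otimes_AN_m$ with the Koszul complex on $\Delta$ therefore computes $\Tor_*^A(M,N)$. So $\chi^A(M,N)$ is the alternating sum of the Koszul Euler characteristics of the modules $\Tor_q^C(L,N_m)$. Each of these is a multiplicity with respect to $\Delta$ in dimension $m$ \cite[IV.A.3]{Serre}, and the associativity formula gives the result.
\end{proof}

\begin{lem}\label{project}
Let $\fP\in\mathcal P$, and suppose that $C/\fP$ is finite over $C_j$. Let $\Lambda$ be the completed local ring of $C_j$ at $\fP_j=\fP\cap C_j$. Then $(\widehat{L_\fP},\,N_j\otimes\Lambda)$ is admissible over $\Lambda$. Its intersection multiplicity is a positive multiple of $\chi_\fP$, and
\[ \dim(N_j\otimes\Lambda)\leq\dim N+j-m. \]
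\end{lem}
\begin{proof}
The map $\Lambda\to\widehat{C_\fP}$ is flat and local, with finite residue field extension. Since $\fP_j\in\Supp N_j$, the support of $L/\fP_jL$ lies in that of $L\otimes_CN_m$, where $\fP$ is minimal. So $\widehat{L_\fP}/\fP_j\widehat{L_\fP}$ has finite length, and $\widehat{L_\fP}$ is finite over the complete ring $\Lambda$. A finite free resolution of $\widehat{L_\fP}$ over $\widehat{C_\fP}$ is a flat resolution over $\Lambda$. Hence $\pd_\Lambda\widehat{L_\fP}<\infty$, and the intersection multiplicity over $\Lambda$ is $[k(\fP):k(\fP_j)]\chi_\fP$. The last assertion holds because $\dim C_j/\fP_j=m$.
\end{proof}

\subsection{Power Series}
\begin{mthm}
Let $R$ be any Noetherian local ring, and let $(M,N)$ be an admissible pair over $A=R[[X_1,\dots,X_m]]$. Suppose that $\depth R\leq 2$, or that $M$ has flat dimension at most two over $R$. Then $(M,N)$ satisfies Serre's Conditions.
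\end{mthm}
\begin{proof}
In the second case we only use the vanishing of $\Tor_i^R(M,k)=\Tor_i^A(M,A/\fm A)$ for $i>2$. By flat base change we may thus assume that $R$ is complete and that $k$ is infinite.

Let $a=\dim M/\fm M$. After a linear change of variables, $X_1,\dots,X_a$ is a system of parameters for $M/\fm M$. Then $M$ is finite over $B=R[[X_1,\dots,X_a]]$, and $\fm B\in\Supp_BM$. Also $\pd_BM<\infty$, because $A$ is flat over $B$. We have $\depth B_{\fm B}=\depth R$ and $\Tor_i^B(M,B/\fm B)=\Tor_i^R(M,k)$. Either hypothesis therefore gives $\pd_{B_{\fm B}} M_{\fm B}\leq2$. In particular,
\[ g:=\grade_BM\leq2. \]
Choose $w\in B-\fm B$ such that $M$ has projective dimension at most two at every prime of $B$ not containing $w$. If $w$ is not a unit, a linear change of $X_1,\dots,X_a$ achieves $w\notin(\fm,X_1,\dots,X_{a-1})$. Then $C_a/wC_a$ is finite over $C_{a-1}$.

Note that $L=M[[X']]=M\otimes_BC_a$. So $L$ is a finite $C_a$-module of finite projective dimension and grade $g$. If $\Lambda$ is the completed local ring of $C_a$ at a prime $\fQ$, then
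\begin{equation}\label{split}
L\otimes_{C_a}\Lambda=\bigoplus_{\fP}\widehat{L_\fP},
\end{equation}
where $\fP$ runs over the primes of $\Supp_CL$ above $\fQ$. Put $s=\dim N+a-m$.

\textbf{Step 1:} ($s\leq g$.) Choose $\fq\in\Supp N$ with $\dim A'/\fq=\dim N$. We construct a prime $\fQ\supset\fq C_a$ in $\Supp_{C_a}L$ such that
\[ \dim C_a/\fQ\geq\dim N+a-g,\qquad\grade L_\fQ=g, \]
and such that $\pd L_\fQ\leq2$ if $g=2$.

If $g=0$, take $\fQ=\fq C_a$. If $g=1$, take a prime of maximal dimension containing $\fq C_a$ and the MacRae invariant of $L$. If $g=2$, consider the prime $\fN=\fn'C_a$. It contracts to $\fm B$, so $L_\fN$ is nonzero of projective dimension at most two. The ring $(C_a/\fq C_a)_\fN$ has dimension $\dim N$. The Intersection Theorem gives $\fQ\in\Supp L$ with $\fq C_a\subset\fQ\subset\fN$ and $\hgt(\fN/\fQ)\geq\dim N-2$. This prime works, since $\dim C_a/\fN=a$ and $2\leq\grade L_\fQ\leq\pd L_\fQ\leq2$.

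Now $\fQ$ lies in the support of $L\otimes_{C_a}N_a=L\otimes_CN_m$. By \eqref{dimle} we get $s\leq g$.

\textbf{Step 2:} (Every $\chi_\fP$ is non-negative, and is zero if $s<g$.) Let $\fP\in\mathcal P$ and apply Lemma \ref{project} with $j=a$. The second module of the resulting pair has dimension at most $s$. By \eqref{split}, the first has grade at least $g$, and it has projective dimension at most two if $w\notin\fP$. Lemma \ref{small} proves the claim, except when $s=g=2$ and $w\in\fP$. In that case $C/\fP$ is finite over $C_{a-1}$. Lemma \ref{project} with $j=a-1$ then gives a pair whose second module has dimension at most one, so again $\chi_\fP\geq0$.

\textbf{Step 3:} (Some $\chi_\fP$ is positive if $s=g$.) The prime $\fQ$ of Step 1 now has $\dim C_a/\fQ=m$. So $(L_\fQ,(N_a)_\fQ)$ is admissible. Since $C_a/\fq C_a$ is a complete local domain, $\dim(N_a)_\fQ=g=\grade L_\fQ$. By Lemma \ref{small} this pair has positive intersection multiplicity. By \eqref{split} and Lemma \ref{project}, $\chi_\fP>0$ for some $\fP\in\mathcal P$ above $\fQ$.

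Together with Lemma \ref{diagonal}, these steps show the following for every $N$ such that $(M,N)$ is admissible: $\dim N\leq g+m-a$, and $\chi^A(M,N)$ is positive when equality holds and zero otherwise. Finally,
\[ g+m-a\leq\dim B-\dim M+m-a=\dim A-\dim M. \]
The reverse inequality follows by taking for $N$ the quotient of $A$ by a system of parameters of $M$.
\end{proof}

\subsection{Smooth Morphisms}
\begin{mcor}
Let $f:X\to Y$ be a smooth morphism of locally Noetherian schemes, and let $x\in X$ satisfy $\depth\mco_{Y,f(x)}\leq 2$. Then every admissible pair over $\mco_{X,x}$ satisfies Serre's Conditions.
\end{mcor}
\begin{proof}
We follow \cite[\S5]{Skalit}. Put $R_0=\mco_{Y,f(x)}$. Choose a flat local extension $(R,\fm)$ of $R_0$ whose closed fibre is the perfect closure of the residue field. Let $A$ be a localization of $\mco_{X,x}\otimes_{R_0}R$ at a prime above $x$. It is flat over $\mco_{X,x}$ with Artinian closed fibre, so it suffices to treat $\widehat A$.

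The residue field extension of $R\to A$ is separable. By \cite[Lemma 5.3(a)]{Skalit}, the map $R\to\widehat A$ factors through a complete local ring $R'$, flat over $R$, such that $R'/\fm R'$ is the residue field of $A$. Lifting regular parameters of $A/\fm A$ gives a map $R'[[X_1,\dots,X_m]]\to\widehat A$ that is an isomorphism modulo $\fm$. It is surjective by completeness. It is injective by Nakayama's lemma, because $\widehat A$ is flat over $R$. As $\depth R'=\depth R_0$, Theorem A applies.
\end{proof}

\section{Structure Theorems for Equimultiple Supports}\label{structure}

We use two semicontinuity theorems \cite[38.3, 40.1]{Nagata}. If $\fq\subset\fq'$ are primes of a regular ring, then $\ord_\fq\leq\ord_{\fq'}$, where $\ord_\fq$ denotes order in the local ring at $\fq$. If $Q\subset Q'$ are primes of an excellent equidimensional local ring $A$, then $e(A_Q)\leq e(A_{Q'})$.

Let $(T,\fm)$ be a regular local ring. We write $e_T$ and $\TC_T$ for multiplicities and tangent cones of $T$-modules. For a torsion $T$-module $L$, put $\Phi_L=\prod f^{\ell(L_{(f)})}$, the product being over the height one primes $(f)$ of $T$. By the associativity formula, $\ord_\fq\Phi_L$ is the multiplicity of $L_\fq$ computed in dimension $\hgt\fq-1$. The next lemma is a form of the fibre count used in \cite{SW1,SW2}.

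\begin{lem}\label{fibre}
Let $T$ be excellent, and let $A$ be a finite local $T$-algebra, equidimensional of dimension $\dim T-1$. Let $Q\subset A$ be a prime above $\fq\subset T$ with $e(A_Q)\geq\ord_\fm\Phi_A$. Then $\ord_\fq\Phi_A=\ord_\fm\Phi_A$, the prime $Q$ is the only one above $\fq$, and $k(Q)=k(\fq)$.
\end{lem}
\begin{proof}
Every prime $Q'$ above $\fq$ has height $\hgt\fq-1$. Hence
\[ e(A_Q)\geq\ord_\fm\Phi_A\geq\ord_\fq\Phi_A=\sum_{Q'}[k(Q'):k(\fq)]\,e_{\fq}(A_{Q'}). \]
Since $e_\fq(A_{Q'})\geq e(A_{Q'})\geq1$, all three assertions follow.
\end{proof}

Let $k$ be an algebraically closed field. Let $(W,\pi)$ be $k[[\pi]]$ if $k$ has characteristic zero. If $k$ has characteristic $p$, let $W$ be its ring of Witt vectors and put $\pi=p$.

\begin{defn}\label{datum}
A \emph{datum} $(T,A,M,N)$ consists of the following. The ring $(T,\fm)$ is either $W[[x_1,\dots,x_d]]$ or a local ring essentially \'etale over $W[x_1,\dots,x_d]_{(\pi,x)}$ and dominating it. In the latter case the datum is called \emph{algebraic}. The ring $A$ is a finite local $T$-algebra of dimension $d$, and $(M,N)$ is an admissible pair over $A$. We require that
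\begin{itemize}
\item[(1)] some nonzero $\Phi\in T$ annihilates $A$ and has the same order at every prime of $\Supp_TN$;
\item[(2)] $\Spec A\to\Spec T$ is universally injective over $\Supp_TN$.
\end{itemize}
\end{defn}

By semicontinuity, each prime factor of $\Phi$ has constant order on $\Supp_TN$. The prime factors of $\Phi_A$ are among these, so
\begin{equation}\label{constant}
\ord_\fq\Phi_A=\ord_\fm\Phi_A=e_T(A)\qquad\text{for all }\fq\in\Supp_TN.
\end{equation}

\begin{prop}\label{reduction}
Let $(A,\fn)$, $M$ and $N$ be as in Theorem C. There is an algebraic datum $(T_0,A_0,M_0,N_0)$ with $\chi^{A_0}(M_0,N_0)=\chi^A(M,N)$, and with $\dim L_0=\dim L$ and $e_{T_0}(L_0)=e(L)$ for $L=A,M,N$. Moreover, $M$ and $N$ are transverse if and only if $M_0$ and $N_0$ are transverse as $T_0$-modules.
\end{prop}
\begin{proof}
Put $d=\dim A$ and $e=e(A)$.

\textbf{Step 1:} (Completion.) By excellence, $\widehat A$ is equidimensional and $A\to\widehat A$ has regular fibres. Write $\widehat A=S/I$ with $S$ regular local. Choose a complete flat local extension $S'$ of $S$ whose closed fibre is an algebraically closed field $k$. Then $S'$ is regular and $A'=S'/IS'$ is equidimensional. The local rings of the fibres of $S\to S'$ at their generic points are complete intersections.

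Multiplicity does not decrease along a flat local map whose closed fibre is a complete intersection \cite{Lech}. So $A'$ has multiplicity at least $e=e(A')$ at the minimal primes of $N\otimes A'$. By semicontinuity it has multiplicity $e$ on all of $\Supp(N\otimes A')$. Associated graded modules change only by a field extension. We may therefore replace $A$ by $A'$.

\textbf{Step 2:} (Projection.) Let $T=W[[x_1,\dots,x_d]]$. Map $W$ to $A$ by the Cohen Structure Theorem, with $\pi\mapsto0$ if $k$ has characteristic zero. Send the $x_i$ to generators of a reduction of $\fn$. Then $A$ is finite over $T$, and $e_T(L)=e(L)$ for every $A$-module $L$. In particular $\ord_\fm\Phi_A=e$. Since $A$ is equidimensional, a power $\Phi$ of $\Phi_A$ annihilates $A$. By Lemma \ref{fibre}, $(T,A,M,N)$ is a datum.

\textbf{Step 3:} (Tangent cones.) The map $\mathcal T=T[t,\fm/t]\to\mathcal A=A[t,\fn/t]$ of extended Rees algebras is finite. At $t=0$ it gives a finite map $\lambda:\Spec\gr A\to\Spec\gr T$. Over either ring, $\Supp(\gr L)$ is the fibre at $t=0$ of the closure of $\Supp L[t^{\pm1}]$. Hence $\lambda(\TC(L))=\TC_T(L)$.

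Localize at the homogeneous maximal ideals. Then $\mathcal T$ is regular of dimension $d+2$, and $\mathcal A$ is equidimensional of dimension $d+1$. Up to a unit $\Phi_{\mathcal A}=\Phi_A/t^e$, because the two agree after inverting $t$ and neither is divisible by $t$. Modulo $t$ this element is the initial form of $\Phi_A$, so its order is at most $e$.

A homogeneous prime $z\in\Supp(\gr N)$ contains $QA[t^{\pm1}]\cap\mathcal A$ for some $Q\in\Supp N$. Thus $e(\mathcal A_z)\geq e(A_Q)=e$. By Lemma \ref{fibre}, $z$ is the only point in its fibre of $\lambda$. It follows that $M$ and $N$ are transverse over $A$ if and only if they are transverse over $T$.

\textbf{Step 4:} (Approximation.) We use the following fact \cite[Tags 07VE, 07VF]{Stacks}. Let $G$ be a finite free resolution of a $T$-module $L$. For $n\gg0$, any complex on the same free modules whose differentials agree with those of $G$ modulo $\fm^n$ is a resolution of a module $L'$ with $\gr L'\cong\gr L$.

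Let $F$ be a finite $A$-free resolution of $M$. Let $\fa\subset T$ be the radical ideal of $\Supp_TN$, and put $b=\ord_\fm\Phi$. By (1), there is a non-zerodivisor $u$ on $T/\fa$ with $u\Phi\in\fa^b$. Consider the short exact sequences relating the terms, cycles, boundaries and homology of $F$ and of $F\otimes_AN$, together with
\[ 0\to T/\fa\xrightarrow{u}T/\fa\to T/(\fa,u)\to0. \]
Resolve each by a termwise split exact sequence of finite $T$-free resolutions. Choose also finite $T$-free resolutions of $A$, $M$ and $N$.

All of this descends to a finitely generated $W[x]$-subalgebra $T_1\subset T$: the algebra $A$, the modules and maps, and the resolutions, the last as complexes with the prescribed $H_0$. Enlarging $T_1$, we also descend the relations $\Phi A=0$, $u\Phi\in\fa^b$ and $\fa^lN=0$ for a suitable $l$. Likewise we descend the universal injectivity of $\Spec A/\fa A\to\Spec T$ \cite[IV.8.10.5]{EGA}.

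By Artin approximation \cite[Theorem 1.10]{Artin}, for every $n$ there is a $W[x]$-algebra map $T_1\to T_0$ congruent to the inclusion modulo $\fm^n$, where $T_0\subset T$ is essentially \'etale as in Definition \ref{datum}. Take $n\gg0$, and denote base change along this map by a subscript $0$. The chosen resolutions remain resolutions, as one checks over $\widehat{T_0}=T$, and the associated graded modules are unchanged. Hence the listed short exact sequences remain exact. So the base change of $F$ resolves $M_0$, and the lengths of the Tor modules are unchanged. Dimensions, multiplicities and tangent cones are unchanged as well.

The ring $A_0$ is local because $A_0/\fm A_0=A/\fm A$. We have $\Supp_{T_0}N_0\subset V(\fa_0)$, so (2) holds. Finally, $u_0$ is a non-zerodivisor modulo $\fa_0$, so $\Phi_0$ has order at least $b$ at the minimal primes of $\fa_0$. It has order $b$ at the closed point, and (1) follows by semicontinuity.
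\end{proof}

\section{Blowups and Transversality}\label{blowups}

In this section $(T,\fm)$ is essentially \'etale over $W[x_1,\dots,x_d]_{(\pi,x)}$ as above. We use intersection theory over the regular base $T$ \cite[\S20.1]{Fulton}. Projective bundles parametrize lines, and $\int$ denotes the degree of the zero-dimensional part of a class.

Let $Y\subset\Spec T$ be an integral closed subscheme. By de Jong's theorem \cite[4.1, 6.5]{deJong}, there is a projective, generically finite surjection $Y'\to Y$ with $Y'$ regular and integral. Let $\delta$ be its degree. If $\dim Y>0$ we choose $Y'$ to dominate the blowup of $Y$ at the closed point. Otherwise $Y'=Y$. Embed $Y'$ in $P=\PP^n_T$ with $n>\dim Y$. Let $\cJ$ be its ideal, $\cN$ its normal bundle, and $D\subset P_k=\PP_k^n$ its closed fibre.

\subsection{Sections of the Normal Bundle}
Put $\Theta=(\fm/\fm^2)^\vee$. For a closed point $y\in D$, let $\Theta_y=(\fm_y/\fm_y^2)^\vee$ be the tangent space of $P$. It surjects onto $\Theta$. Since $Y'$ is regular, it also surjects onto the fibre $\cN(y)$.

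For a vector bundle $\mathcal V$ on a $k$-scheme, let $\mathcal V^F$ be its pullback by the absolute Frobenius in characteristic $p$, and $\mathcal V$ itself in characteristic zero. We identify the fibres of $\mathcal V$ and $\mathcal V^F$ at closed points by the bijection $v\mapsto v\otimes1$. To differentiate in the direction of $p$ we use a $p$-derivation, as in \cite{Buium,Saito}.

\begin{lem}\label{sections}
The bundle $(\cN|_D)^F$ is globally generated. For each $v\in\Theta$ it has a section whose value at every closed point $y$ is the image of some $v_y\in\Theta_y$ lifting $v$.
\end{lem}
\begin{proof}
In characteristic zero, consider the derivations $\mco_P\to\mco_{P_k}$ given by $\partial/\partial\pi$, the $\partial/\partial x_i$, and the global vector fields on $P_k$. Restricted to $\cJ$, they give sections of $\cN|_D$. At each $y$, the partial derivatives lift the basis of $\Theta$ dual to $\pi,x_1,\dots,x_d$. The vector fields span the kernel of $\Theta_y\to\Theta$. This proves both claims.

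In characteristic $p$, replace each $\partial/\partial x_i$ and each vector field $\theta$ by the operator $f\mapsto\theta(f)^p$. In place of $\partial/\partial\pi$ use
\[ \partial_p(f)=\frac{\phi(\bar f)-\bar f^{\,p}}{p}\in\mco_{P_k}. \]
Here $\bar f$ is the restriction of $f$ to $\PP^n_{W/p^2}=V(p^2,x)$, and $\phi$ is the standard lift of Frobenius. Then $\partial_p(p)=1$ and $\partial_p(x_i)=0$. Each of these operators $\partial$ satisfies
\[ \partial(fg)=f^p\partial g+g^p\partial f,\qquad\partial(f+g)\equiv\partial f+\partial g\pmod{fg}. \]
So $\partial$ induces an additive, $p$-linear map $\cJ\to\mco_D$, that is, a section of $(\cN|_D)^F$. Its value at $y$ is the image of the tangent vector $f\mapsto(\partial f)(y)^{1/p}$. We conclude as before.
\end{proof}

\begin{cor}\label{nef}
Let $V$ be a proper $k$-variety mapping to $D$, and let $\cQ$ be a quotient bundle of the pullback of $\cN$. If $h$ is the first Chern class of a globally generated line bundle on $V$, then $\int_Vh^jc(\cQ)\geq0$ for all $j\geq0$.
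\end{cor}
\begin{proof}
The bundle $\cQ^F$ is globally generated, so the assertion holds for it \cite[12.1.7]{Fulton}. In characteristic $p$ we have $c_i(\cQ^F)=p^ic_i(\cQ)$.
\end{proof}

\subsection{A Lower Bound for Segre Numbers}
Let $Z\subset\Spec T$ be an integral closed subscheme meeting $Y$ only at the closed point. Put $Z'=\PP^n_Z$ and
\[ \mu(Z)=\int c(\cN)\cap s(Y'\cap Z',Z'). \]
No condition is imposed on $\dim Y+\dim Z$. Let $C_Y,C_Z\subset\Theta$ be the scheme-theoretic tangent cones.

\begin{prop}\label{segre}
We have $\mu(Z)\geq\delta\,e(\mco_Y)e(\mco_Z)$, with equality if and only if $\PP(C_Y)\cap\PP(C_Z)=\emptyset$.
\end{prop}
\begin{proof}
If $\dim Y=0$, then $\mu(Z)$ is the multiplicity of $Z'$ at the point $Y'$, which is $e(\mco_Z)$. So assume $\dim Y>0$. Then $D$ is a Cartier divisor on $Y'$. There is a map $\gamma:D\to\PP(\Theta)$ with image $\PP(C_Y)$ and $\gamma^*\mco(1)=\mco_D(-D)$. Put $h=c_1(\gamma^*\mco(1))$. By \cite[Proposition 4.2(a)]{Fulton}, $\int_D(1-h)^{-1}=\delta\,e(\mco_Y)$.

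\textbf{Step 1:} (The main term.) The scheme $D$ is a local complete intersection. It is thus regularly embedded in the regular schemes $P_k$ and $P$, with normal bundles $\cN_0$ and $\cN_1$, say. There are exact sequences
\[ 0\to\mco_D(D)\to\cN_1\to\cN|_D\to0,\qquad0\to\cN_0\to\cN_1\xrightarrow{\rho}D\times\Theta\to0. \]
Hence $c(\cN_0)=(1-h)c(\cN)$ on $D$.

The normal cone of $D$ in $Z'$ is $\rho^{-1}(D\times C_Z)$. To see this, lift a local regular sequence defining $D$ in $P_k$. The lifts define, locally on $P$, a map to an affine space $\mathbb A^l_T$. This map is flat along $D$, because regular parameters at the closed origin pull back to a regular sequence. The inverse images of the closed origin and of $\mathbb A_Z^l$ are $D$ and $Z'$, and normal cones commute with flat base change.

By \cite[4.1.6]{Fulton} we get $s(D,Z')=e(\mco_Z)\,c(\cN_0)^{-1}\cap[D]$. Therefore
\begin{equation}\label{mainterm}
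\int c(\cN)\cap s(D,Z')=\delta\,e(\mco_Y)e(\mco_Z).
\end{equation}

\textbf{Step 2:} (The error term.) Let $P_1$ be the blowup of $P$ along $D$, with exceptional divisor $E=\PP(\cN_1)$. The strict transform of $Y'$ is isomorphic to $Y'$, and we identify the two. It meets $E$ in $D$. Locally $\cJ=(t_1,\dots,t_l)$, and $D$ is defined by a regular sequence $t_1,\dots,t_l,u$. The standard charts show that $\cJ\mco_{P_1}$ is the product of the ideals of $E$ and $Y'$.

Let $P_2$ be the blowup of $P_1$ along $Y'$, with exceptional divisor $G$. We write $E$ also for its pullback. Then $\cJ\mco_{P_2}=\mco(-E-G)$. So on $G$ the line bundle $\mco(E+G)$ is a subbundle of the pullback of $\cN$. Let $\cQ$ be the quotient. On the part of $G$ lying over $D$ we have
\begin{equation}\label{relations}
c_1(\mco(E))=-h,\qquad c(\cN)=(1-h+G)\,c(\cQ).
\end{equation}

Let $V\subset P_1$ be an integral closed subscheme with $V\not\subset Y'$ and $V\cap Y'\subset D$ as sets. Let $\widetilde V\subset P_2$ be its strict transform, and write $G\cdot[\widetilde V]=\sum a_i[G_i]$ with $a_i>0$. Define
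\[ \nu(V)=\int\frac{c(\cQ)}{1-h}\cap G\cdot[\widetilde V]=\sum_i\sum_{j\geq0}a_i\int_{G_i}h^jc(\cQ). \]
By Corollary \ref{nef}, every term of this sum is non-negative.

Let $Z_1\subset P_1$ be the strict transform of $Z'$. By birational invariance, $s(Y'\cap Z',Z')-s(D,Z')$ is the pushforward of
\[ \left(\frac{E+G}{1+E+G}-\frac{E}{1+E}\right)[\widetilde{Z_1}]=\frac{G}{(1+E)(1+E+G)}[\widetilde{Z_1}]. \]
With \eqref{mainterm} and \eqref{relations}, this gives
\[ \mu(Z)=\delta\,e(\mco_Y)e(\mco_Z)+\nu(Z_1), \]
which proves the inequality.

\textbf{Step 3:} (Cutting by a divisor.) Let $H$ be an effective Cartier divisor on $P_1$ with $\mco(H)\cong\mco(\pm E)$ and $V\not\subset H$. Let the $V_l$ be the components of $V\cap H$ not contained in $Y'$. We claim that $\nu(V)=0$ implies $\nu(V_l)=0$ for all $l$.

We have $H\cdot[\widetilde V]=\sum n_l[\widetilde{V_l}]+\sum b_i[G_i]$ with $n_l>0$ and $b_i\geq0$. Intersect with $G$ and use the commutativity of divisors \cite[Theorem 2.4]{Fulton}:
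\[ \sum n_l\,G\cdot[\widetilde{V_l}]=\sum a_i\,H\cdot[G_i]-\sum b_i\,G\cdot[G_i]. \]
Multiply by $c(\cQ)/(1-h)$ and take degrees. Since $\nu(V)=0$, all the numbers $\int_{G_i}h^jc(\cQ)$ vanish. On $G_i$, \eqref{relations} gives
\[ H=\mp h,\qquad\frac{G\,c(\cQ)}{1-h}=\frac{c(\cN)}{1-h}-c(\cQ). \]
Thus, by Corollary \ref{nef},
\[ \sum n_l\,\nu(V_l)=-\sum b_i\int_{G_i}\frac{c(\cN)}{1-h}\leq0, \]
and the claim follows.

\textbf{Step 4:} (The case of equality.) Put $E^\circ=E-\PP(\cN_0)$. The map $\rho$ induces an affine bundle $\alpha:E^\circ\to D\times\PP(\Theta)$ of positive rank, with relative tangent bundle $\cN_0\otimes\mco(1)$. The subscheme $Y'\cap E$ lies in $E^\circ$, and $\alpha$ maps it isomorphically onto the graph of $\gamma$. By Step 1,
\[ Z_1\cap E^\circ=\alpha^{-1}(D\times\PP(C_Z)). \]
So if $\PP(C_Y)$ and $\PP(C_Z)$ are disjoint, then $Z_1$ misses $Y'$ and $\nu(Z_1)=0$.

Conversely, suppose that $\nu(Z_1)=0$ and that $\xi$ is a common closed point. Choose a component $D_0$ of $D$, with its reduced structure, that maps onto a component $\Gamma$ of $\PP(C_Y)$ through $\xi$. Both have dimension $\dim Y-1$. Choose varieties $\Xi_0\supsetneq\dots\supsetneq\Xi_q=\{\xi\}$, where $\Xi_0$ is a component of $\PP(C_Z)$ and $\Xi_{i+1}$ is a component of a hyperplane section of $\Xi_i$. Let $U_i$ be the closure of $\alpha^{-1}(D_0\times\Xi_i)$. It is integral and is not contained in $Y'$.

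Now $U_0$ is a component of $Z_1\cap E$. A linear form on $\Theta$ lifts to an element of $\fm$, and so to a section of $\mco(-E)$ on $P_1$. Hence $U_{i+1}$ is a component of $U_i\cap H$ for a divisor $H$ as in Step 3. Repeated use of Step 3 gives $\nu(U_q)=0$.

On the other hand, $Y'\cap U_q$ is isomorphic to the scheme-theoretic fibre $D_\xi$ of $D_0\to\Gamma$ over $\xi$. On it $\gamma^*\mco(1)$ is trivial, so $h=0$ and $c(\cN)=c(\cN_0)$. Near $D_\xi$ the map $U_q\to D_0$ is smooth with relative tangent bundle $\cN_0$. By \eqref{relations} and \cite[4.2.6 and Proposition 4.2(a)]{Fulton},
\[ \nu(U_q)=\int c(\cN_0)\cap s(D_\xi,U_q)=\int s(D_\xi,D_0)=\deg(D_0/\Gamma)\,e(\mco_{\Gamma,\xi})>0. \]
This is a contradiction.
\end{proof}

\section{Positivity along the Equimultiple Locus}\label{proofC}

Let $(T,A,M,N)$ be an algebraic datum. Fix a prime $Q\in\Supp_AN$, with contraction $\fq\subset T$, and apply the constructions of Section \ref{blowups} to $Y=\Spec T/\fq$. By condition (2) and going up, $V(\fq A)=V(Q)$. Hence $Y$ meets $\Supp_TM$ only at the closed point, and $\chi^A(M,-)$ is defined on the Grothendieck group $G_0(A/\fq A)_{\mathbb Q}$. Let $\sum\ell_Z[Z]$ be the top-dimensional cycle of $M$ as a $T$-module.

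\begin{prop}\label{formula}
There is a class $\beta\in G_0(A/\fq A)_{\mathbb Q}$, of rank $\delta\,e_T(A)$ over $T/\fq$, such that
\[ \chi^A(M,\beta)=\begin{cases}0&\text{if }\dim M+\dim Y<d,\\ \sum\ell_Z\,\mu(Z)&\text{if }\dim M+\dim Y=d.\end{cases} \]
\end{prop}
\begin{proof}
Put $r=d+n-\dim Y$, so that $\cN$ has rank $r+1$. Blow up $P\times\mathbb A^1$ along $Y'\times0$. The exceptional divisor is $\overline E=\PP(\cN\oplus\mco)$, and $\mco(-\overline E)$ restricts to $\mco(1)$ on it. Let $\cU=(\cN\oplus\mco)/\mco(-1)$.

For a $T$-module $L$, let $\widetilde L$ be the strict transform of $L\otimes_T\mco_{P\times\mathbb A^1}$. This is its pullback to the blowup modulo the sections supported on $\overline E$. Put $\overline L=\widetilde L|_{\overline E}$, the sheaf associated with the graded module $\gr_\cJ(L\otimes_T\mco_P)[t]$. Both constructions are additive functors.

\textbf{Step 1:} (The class $\beta$.) There is a class $\kappa\in K^0(\overline E)_{\mathbb Q}$ with $\ch(\kappa)=c_r(\cU)$ on the closed and generic fibres of $\overline E\to Y$. Indeed, $c_r$ is a rational polynomial in the $\ch_i$. In any bounded range of degrees, $\ch_i(\cU)$ is a universal rational combination of the classes $\ch(\psi^j\cU)=\sum_lj^l\ch_l(\cU)$, where the $\psi^j$ are the Adams operations.

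For a coherent sheaf $\mathcal G$ on either fibre, Riemann--Roch \cite[Theorem 18.3]{Fulton} gives
\begin{equation}\label{RR}
\chi(\kappa\otimes\mathcal G)=\int c_r(\cU)\cap\tau(\mathcal G).
\end{equation}
Here $\tau(\mathcal G)$ is a class on $\Supp\mathcal G$, equal to the top-dimensional cycle of $\mathcal G$ plus terms of lower dimension. By d\'evissage, \eqref{RR} also applies to sheaves supported on the closed fibre.

Define $\beta=\sum(-1)^i[H^i(\overline E,\kappa\otimes\overline A)]$, extending linearly in $\kappa$. Let $\eta$ be the generic point of $Y'$. The generic fibre of $\overline E$ is $\PP^{r+1}_{k(\eta)}$, and there $c_r(\cU)=c_1(\mco(1))^r$. On this fibre $\overline A$ has dimension $r$. Its degree is the multiplicity of $A\otimes_T\mco_{P,\eta}$, namely $\ord_\eta\Phi_A$. Since $P$ is smooth over $T$, this equals $\ord_\fq\Phi_A$, which is $e_T(A)$ by \eqref{constant}. So $\beta$ has rank $\delta\,e_T(A)$.

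\textbf{Step 2:} (A vanishing Chern class.) Let $\Phi$ be as in condition (1), and put $b=\ord_\fm\Phi=\ord_\fq\Phi$. Then $\Phi$ lies in $\cJ^b$ at $\eta$. It does so everywhere, since $\mco_P/\cJ^b$ has no embedded points. Thus $\Phi$ defines a form $\overline\Phi$ of degree $b$ on $\cN$, which annihilates $\overline A$ and $\overline M$. Let $\Sigma\subset\overline E$ be the zero locus of $\overline\Phi$ over $D$, and put $\Sigma_\infty=\Sigma\cap\PP(\cN)$.

Choose $v\in\Theta$ at which the initial form of $\Phi$ does not vanish, and take the corresponding section from Lemma \ref{sections}. At a closed point $y\in D$, the class of $\Phi$ in $\fm_y^b/\fm_y^{b+1}$ is a form on $\Theta_y$. It is the pullback of the initial form on $\Theta$, and also the pullback of $\overline\Phi$ on $\cN(y)$. Hence $\overline\Phi$ does not vanish at the image of $v_y$. That image therefore lies on no line belonging to $\Sigma_\infty$.

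So the rank $r$ bundle $(\cN/\mco(-1))^F$ has a nowhere vanishing section on $\Sigma_\infty$. On $\PP(\cN)$ we have $\cU=\cN/\mco(-1)\oplus\mco$. It follows that $c_r(\cU)$ acts as zero on the rational Chow groups of $\Sigma_\infty$. By \eqref{RR}, $\chi(\kappa\otimes-)$ vanishes on $G_0(\Sigma_\infty)$.

\textbf{Step 3:} (Specialization.) Let $F$ be a finite $A$-free resolution of $M$, and let $K$ be the augmented complex $F\to M$. The complex $\widetilde K$ is exact away from $\overline E$, by flatness. It is exact over every prime outside $\Supp_TM$, where $K$ is split exact. On $\overline E$ its terms vanish outside the zero locus of $\overline\Phi$. Its homology is therefore supported on $\Sigma$.

A local equation of $\overline E$ is a non-zerodivisor on the terms of $\widetilde K$. So we have an exact sequence of complexes $0\to\widetilde K(-\overline E)\to\widetilde K\to\overline K\to0$. Taking alternating sums of homology sheaves gives
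\[ [\overline K]=(1-[\mco(1)])\,[\widetilde K]\qquad\text{in }G_0(\Sigma). \]
This class comes from $G_0(\Sigma_\infty)$, because $\PP(\cN)$ is the zero scheme of a section of $\mco(1)$. By Step 2, $\chi(\kappa\otimes\overline K)=0$. Since $\overline F=F\otimes_A\overline A$, the projection formula yields
\[ \chi^A(M,\beta)=\chi(\kappa\otimes\overline F)=\chi(\kappa\otimes\overline M). \]

The sheaf $\overline M$ is supported over $D$ and has dimension $\dim M+n$. Its top-dimensional cycle is obtained by intersecting that of $\widetilde M$ with $\overline E$. It is therefore $\sum\ell_Z[\PP(C_{Y'\cap Z'}Z'\oplus1)]$. If $\dim M+\dim Y<d$, then $\dim\overline M<r$, and \eqref{RR} gives zero. If $\dim M+\dim Y=d$, then $\dim\overline M=r$. As $c(\cU)=c(\cN)\sum_ic_1(\mco(1))^i$, formula \eqref{RR} and the definition of the Segre class give $\sum\ell_Z\,\mu(Z)$.
\end{proof}

\begin{mthm}
Let $A$ be an excellent equidimensional local ring. Let $(M,N)$ be an admissible pair such that $e(A_Q)=e(A)$ for every minimal prime $Q$ of $N$. Then $(M,N)$ satisfies Serre's Conditions. If $\dim M+\dim N=\dim A$, then $\chi^A(M,N)\geq e(M)e(N)/e(A)$, with equality if and only if $M$ and $N$ are transverse.
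\end{mthm}
\begin{proof}
We first prove (c) and the last assertion, which implies (d). By Proposition \ref{reduction} we may work with an algebraic datum, computing multiplicities and tangent cones over $T$. For $Q\in\Supp_AN$, the class of Proposition \ref{formula} has the form
\[ \beta=\frac{\delta\,e_T(A)}{[k(Q):k(\fq)]}\,[A/Q]+\sum_{Q'\supsetneq Q}n_{Q'}[A/Q'],\qquad n_{Q'}\in\mathbb Q. \]
Induction on $\dim A/Q$ shows that $\chi^A(M,A/Q)=0$ whenever $\dim M+\dim A/Q<d$. A prime filtration of $N$ now gives (c).

If $\dim M+\dim A/Q=d$, the terms $[A/Q']$ contribute nothing. Propositions \ref{formula} and \ref{segre} then give
\begin{align*}
e_T(A)\,\chi^A(M,A/Q)&=\frac{[k(Q):k(\fq)]}{\delta}\sum\ell_Z\,\mu(Z)\\
&\geq[k(Q):k(\fq)]\,e(\mco_Y)\sum\ell_Z\,e(\mco_Z)=e_T(A/Q)\,e_T(M).
\end{align*}
Equality holds exactly when $C_Y$ meets each $C_Z$ only at the vertex. Now suppose $\dim M+\dim N=d$, and sum over the top-dimensional primes $Q$ of $N$ with weights $\ell(N_Q)$. This gives the required inequality. The tangent cone of an excellent local domain is equidimensional. So $\TC_T(M)$ is the union of the $C_Z$ and $\TC_T(N)$ is the union of the $C_Y$, and the criterion for equality follows.

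Return to the original ring $(A,\fn)$, and suppose that (a) fails. Choose $Q\in\Supp N$ with $\dim M+\dim A/Q=\dim A+1$, and choose $u\in\fn-Q$. By semicontinuity, the pair $(M,A/(Q,u))$ satisfies the hypotheses of the theorem. Its dimensions add up to $\dim A$, so its intersection multiplicity is positive by (d). But the exact sequence
\[ 0\to A/Q\xrightarrow{u}A/Q\to A/(Q,u)\to0 \]
shows that this multiplicity is zero. This proves (a), and (b) follows from (a), (c) and (d).
\end{proof}

\end{document}
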